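# The geometry of large queues without product form

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the variational problem that governs large deviations of generalized Jackson networks and of reflected Brownian motions with a Lipschitz Skorokhod map. In every dimension, every optimal path is a polygon, and the number of its segments is bounded independently of the destination. Consequently the stationary rate function is the minimum of finitely many explicit support functions. In the Brownian case it is semialgebraic and exactly computable. We prove the conservation of momenta conjectured by Puhalskii, and disprove his conjecture that optimal paths have at most $d$ segments and visit faces monotonically. We also obtain the decay rate of the total population in closed form.

## 1. Introduction

The stationary probability that the queue lengths of a stable $d$-station network are near $nr$ behaves like $e^{-nV(r)}$. The quasipotential $V(r)$ is the least action of a path from $0$ to $r$ in the orthant, and the minimizing paths describe how large queues build up. The Lagrangian is discontinuous across the faces of the orthant, and the problem is not convex.

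**Previous results.**

- For exponential Jackson networks, Puhalskii [17] proved that $V$ is linear and that the optimal path is the reversed fluid path of the dual network. The time-reversal idea appears in [1]. Dupuis and Ramanan [7] identified the optimal paths for a class of product-form reflected Brownian motions (RBMs) and showed that they do not cycle.
- Without product form, the RBM problem is solved for $d=2$ [2, 10]. For $d=3$, Liang and Hasenbein [14] treated a class of rotationally symmetric data and found an optimal spiral with infinitely many segments. Majewski's algorithm finds the best path with a *prescribed* number of segments (see [14]).
- For generalized Jackson networks, Puhalskii proved the large deviation principles [16, 18]. In [19] he identified the Hamiltonian and analysed two and three stations. He conjectured there that the momenta of nonempty queues are conserved. He also conjectured that optimal paths have at most $d$ segments, and that their sets of empty queues are nonincreasing before the terminal time.

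Convexity shows that an optimal path is straight between changes of face [17, 19]. As the spiral shows, convexity does not prevent these changes from accumulating. To my knowledge, in general dimension without product form, no argument excluding accumulation, no bound on the number of segments, and no finite formula for $V$ were available. This paper supplies all three.

The main new tool is a monotonicity law for the momentum (Proposition 10). It implies that the total variation of momentum, velocity and idleness rate is controlled by their oscillation. Strict convexity then drives an induction on the number of stations. The resulting bound is analogous to Sinai's bound for billiards in a polyhedral angle [20].

## 2. Models and results

We write $|v|$ for the $\ell_1$ norm and $\|M\|$ for the induced matrix norm. For $S\subset[d]=\{1,\dots,d\}$, the vector $v_S$ is $v$ with the coordinates outside $S$ set to zero. Put $J(x)=\{i:x_i=0\}$. Vector inequalities are coordinatewise.

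**Model B (reflected Brownian motion).** The data are a drift $b$, a positive definite covariance $\Sigma$, and an invertible reflection matrix $R$ with unit diagonal. Given a continuous input $X$ with $X(0)\ge0$, the Skorokhod problem asks for continuous $Z,Y$ such that
$$Z=X+RY\ge0,\qquad Y(0)=0,\qquad Y\text{ is nondecreasing},\qquad \int Z_i\,dY_i=0 .$$
We assume that solutions exist and satisfy
$$\sup_{[0,T]}|Z-Z'|\le C\sup_{[0,T]}|X-X'|. \tag{1}$$
This holds if $R=\mathrm{Id}-Q$ and $\bar Q=(|Q_{ij}|)$ has spectral radius less than one [6, 11]. Set
$$H(\theta)=b\cdot\theta+\tfrac12\theta\cdot\Sigma\theta,\qquad \gamma(\theta)=R^T\theta,\qquad \mathcal Y=[0,\infty)^d .$$

**Model J (generalized Jackson network).** The routing matrix $P$ is substochastic with spectral radius less than one. As in [16–19], every station has external renewal arrivals, of rate $\lambda_i>0$, and i.i.d. services, of rate $\mu_i$. We assume that each interarrival or service time $\tau$ is positive, has $0$ in its support, and that $\{t:\mathbb Ee^{t\tau}<\infty\}$ is open. All phase-type laws qualify.

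Define $\Lambda(s)$ by $\mathbb Ee^{-\Lambda(s)\tau}=e^{-s}$. This gives functions $\Lambda_i^a$ for arrivals and $\Lambda_i^s$ for services. Set
$$g_i(\theta)=-\theta_i+\log\Big(1+\sum_jp_{ij}(e^{\theta_j}-1)\Big),\qquad \gamma_i(\theta)=-\Lambda^s_i(g_i(\theta)),$$
$$H(\theta)=\sum_i\Lambda_i^a(\theta_i)-\sum_i\gamma_i(\theta),\qquad \mathcal Y=[0,1]^d .$$

**The variational problem.** In both models put
$$H^y=H+y\cdot\gamma,\qquad H_J=\sup\{H^y:y\in\mathcal Y,\ y=y_J\},\qquad L_J(v)=\sup_\theta\,(\theta\cdot v-H_J(\theta)).$$
In Model B, $H_J=H$ where $\gamma_J\le0$, and $H_J=\infty$ elsewhere. Then $L_J(v)$ is the usual minimum of $\frac12u\cdot\Sigma^{-1}u$ subject to $v=b+u+Ry$, $y=y_J\ge0$. In Model J, $H_J=H+\sum_{j\in J}\gamma_j^+$, which is the network Hamiltonian of [19, Theorem 2.1].

A *path* is an absolutely continuous map $x:[0,T]\to\mathbb R^d_+$. Define
$$\mathcal I(x)=\int_0^TL_{J(x(t))}(\dot x(t))\,dt,\qquad V(r)=\inf\{\mathcal I(x):T>0,\ x(0)=0,\ x(T)=r\}.$$
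A path attaining $V(r)$ is *optimal*. A *local minimizer* is a path of finite action that minimizes $\mathcal I$ among uniformly nearby paths with the same duration and endpoints. The functions $L_J$ are $C^1$ (Lemma 8), and the *momentum* of a path is $\theta(t)=\nabla L_{J(x(t))}(\dot x(t))$. A path *has at most $N$ segments* if $[0,T]$ splits into at most $N$ intervals on which it is affine.

**Theorem 1.** *Let $x$ be a local minimizer in either model.*

*(a) $H(\theta(t))$ equals a constant $E$, the energy, almost everywhere. The coordinate $\theta_i$ is a.e. constant on each interval where $x_i>0$.*

*(b) The path has finitely many segments. If $E\le E_0$, their number is at most a constant $N$ depending only on the model and $E_0$.*

*(c) In Model B, regardless of energy, drift, duration and endpoints, the number of segments is at most*
$$(500\,d^2\kappa\,G^7)^d .$$
*Here $\kappa$ is the condition number of $\Sigma$, and $G$ depends only on $R$. If $R=\mathrm{Id}-Q$ as above, one may take for $G$ the largest row or column sum of $(\mathrm{Id}-\bar Q)^{-1}$.*

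Let $R(\theta)$ be the matrix with columns $\nabla\gamma_i(\theta)$, so that $\nabla H^y=\nabla H+R(\theta)y$. Call the model *stable* if
$$y^*:=-R(0)^{-1}\nabla H(0)>0 .$$
This is the usual condition: $R^{-1}b<0$ in Model B, and $(\mathrm{Id}-P^T)^{-1}\lambda<\mu$ in Model J.

Take $N$ from Theorem 1 with $E_0=0$. For a sequence $\mathbf J=(J_1,\dots,J_{N+1})$ of subsets of $[d]$ with $J_{N+1}=\emptyset$, define the compact convex set
$$C_{\mathbf J}=\Big\{\theta^{N+1}:\ \exists\,\theta^1,\dots,\theta^N\text{ with }H_{J_k}(\theta^k)\le0\ \ (k\le N+1),\quad \theta_i^{k+1}\le\theta_i^k\ \ (k\le N,\ i\notin J_k\cup J_{k+1})\Big\}.$$

**Theorem 2.** *Suppose the model is stable.*

*(a) Optimal paths to every $r\ne0$ exist. Each has energy zero and at most $N$ segments, and satisfies $V(r)=\theta(T-)\cdot r$.*

*(b) For every $r\in\mathbb R^d_+$,*
$$V(r)=\min_{\mathbf J}\ \max_{\theta\in C_{\mathbf J}}\ \theta\cdot r. \tag{2}$$

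*(c) In Model B, $V$ is semialgebraic. For rational data, an algorithm computes an exact description of $V$.*

Formula (2) replaces the linear formula of [17]. Part (c) contrasts with Gamarnik's theorem [8] that large deviation rates of general constrained random walks are not computable.

For the total population the answer is simpler. Consider Model J, or Model B with $R=\mathrm{Id}-P^T$ for a substochastic $P$ of spectral radius less than one. Throughout the paper put
$$f(s)=s\ \text{ in Model B},\qquad f(s)=e^s-1\ \text{ in Model J}.$$
For nonempty $A\subset[d]$, let $h^A_i$ be the probability that the routing chain started at $i$ visits $A$, counting time zero. Put $\theta^A_i(\alpha)=f^{-1}(f(\alpha)h_i^A)$.

**Theorem 3.** *If such a model is stable, then $\min_{|r|=1}V(r)=\alpha^*$, where $\alpha^*$ is the smallest positive root of the $2^d-1$ scalar equations $H(\theta^A(\alpha))=0$. In Model B, computing $\alpha^*$ is NP-hard even when $R=\mathrm{Id}$.*

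The total-population rate was known for Jackson networks (see [9, 17]) and for non-Markovian tandem queues [4].

Let $Z_\infty$ have the stationary law of a stable model. Then $Z_\infty/n$ is known to obey the large deviation principle with rate function $V$ in the following cases:

- Model B with $R$ an M-matrix [15]; see [7] for Lipschitz Skorokhod maps.
- Model J, if interarrival times are unbounded and spread out, and all interarrival and service distribution functions have a positive right derivative at $0$ [18].

Only the next corollary uses these results.

**Corollary 4.** *Whenever this principle holds, the closure of $\{\theta:\mathbb Ee^{\theta\cdot Z_\infty}<\infty\}$ is $\bigcap_{\mathbf J}(C_{\mathbf J}-\mathbb R^d_+)$. In the setting of Theorem 3, $n^{-1}\log\mathbb P(|Z_\infty|\ge n)\to-\alpha^*$.*

Finally, several natural strengthenings of Theorem 1 are false. In the next statement we ignore any initial wait at the origin.

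**Theorem 5.**

*(a) For all $k,m\ge1$ there are a stable Model J with $d=2k+m$ and a target whose unique optimal path has $k(m+2)$ segments. Along it, $m$ queues each fill and empty $k$ times before the terminal time. Thus the conjectured monotonicity of faces fails for $d=3$, the conjectured bound $d$ fails for $d=5$, and more than $d^2/8$ segments can be needed.*

*(b) For $d=4$ there are a fixed M-matrix $R$ and a fixed stable drift $b$ with the following property. For every $n$, there are $\Sigma$ and $r$ such that every optimal path to $r$ has more than $n$ segments.*

*(c) For every $\beta\in(1,2)$ there is a matrix $R=\mathrm{Id}-Q$, with $\bar Q$ of spectral radius $\beta$, for which an action minimizer has infinitely many segments. Thus (1) cannot be dropped.*

## 3. Dissipative matrices

Call a matrix $M$ *$G$-dissipative* if there is a seminorm $\Psi\le G|\cdot|$ such that
$$\Psi(u+Ma)\ge\Psi(u)+|a|\qquad\text{whenever }u_ia_i\ge0\text{ for all }i. \tag{3}$$
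Taking $u=-(Ma)_{W^c}$ gives
$$|a|\le G\,|(Ma)_W|\qquad\text{if }a=a_W. \tag{4}$$
In particular $M$ is invertible. Taking $u=0$ in (3) then shows that $\Psi$ is a norm.

Suppose $u(t)$ is absolutely continuous and $\dot u=Ma+e$. Apply (3) to $u(t\pm h)=u(t)\pm hMa\pm he+o(h)$. Almost everywhere,
$$\begin{aligned}\tfrac{d}{dt}\Psi(u)&\ge|a|-G|e| &&\text{if all }u_ia_i\ge0,\\ \tfrac{d}{dt}\Psi(u)&\le-|a|+G|e| &&\text{if all }u_ia_i\le0.\end{aligned} \tag{5}$$

**Lemma 6.** *If $\bar Q$ has spectral radius less than one, then $\mathrm{Id}-Q$ is $\|(\mathrm{Id}-\bar Q)^{-1}\|$-dissipative.*

*Proof.* Let bars denote entrywise absolute values. If all $u_ia_i\ge0$, then $\overline{u+a-Qa}\ge\bar u+(\mathrm{Id}-\bar Q)\bar a$. Take $\Psi(u)=\mathbf 1\cdot(\mathrm{Id}-\bar Q)^{-1}\bar u$. ∎

The next lemma is closely related to the theory of paracontracting projections [13, 21]. We give a direct proof.

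**Lemma 7.** *Under (1), both $R$ and $R^T$ are dissipative.*

*Proof.* For a matrix $M$ with unit diagonal, let $\pi_i=\mathrm{Id}-Me_ie_i^T$, so that $(\pi_iu)_i=0$. For a word $w=(i_1,\dots,i_n)$ put
$$u^0=u,\qquad u^k=\pi_{i_k}u^{k-1},\qquad \operatorname{var}_w(u)=\sum_k|u^{k-1}_{i_k}|.$$
Call $M$ *tame* if $\Psi(u):=\sup_w\operatorname{var}_w(u)$ is finite for all $u$.

*Step 1: tame matrices are dissipative.* The seminorm $\Psi$ satisfies $\Psi(u)\ge\Psi(\pi_iu)+|u_i|$. Hence every subgradient $q$ of $\Psi$ at $u$ satisfies $u_i\,q\cdot Me_i\ge|u_i|$. If no $u_i$ vanishes and all $u_ia_i\ge0$, then $q\cdot Ma\ge|a|$, which gives (3). The general case follows by continuity in $u$.

*Step 2: $M=R^T$ is tame.* Fix $u$ and $w$, and let $\epsilon_k=\operatorname{sgn}u^{k-1}_{i_k}$. Define
$$\eta^n=0,\qquad \eta^{k-1}=\pi_{i_k}^T\eta^k+\epsilon_ke_{i_k}.$$
Then $u\cdot\eta^0=\operatorname{var}_w(u)$. The step from $\eta^k$ to $\eta^{k-1}$ changes only coordinate $i_k$, and it ends with $(R\eta)_{i_k}=\epsilon_k$.

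Let $\eta(t)$ interpolate $\eta^n,\dots,\eta^0$ linearly. Put $Y(0)=Y'(0)=0$ and
$$Z=(R\eta-\mathbf 1)^+,\quad \dot Y=\dot\eta^+,\qquad Z'=(-R\eta-\mathbf 1)^+,\quad \dot Y'=\dot\eta^- .$$
We have $(R\eta)_i\le1$ while $\eta_i$ increases, and $(R\eta)_i\ge-1$ while it decreases. So both pairs solve Skorokhod problems. Their inputs differ by $Z-Z'-R\eta$, whose coordinates lie in $[-1,1]$. By (1), $|R\eta^0|\le(C+1)d$. This bounds $\operatorname{var}_w(u)$ independently of $w$.

*Step 3: the transpose of a tame matrix $M$ is tame.* We use induction on $d$, the case $d=1$ being trivial. Call a word *complete* if it contains every letter.

Under words with letters in a set $A$, the coordinates in $A$ evolve autonomously. So principal submatrices of $M$ are tame. By induction, for $M^T$ every incomplete word has variation at most $C|u|$. With a larger $C$, this remains true when one letter is appended.

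For $M$ and a complete word $w$, every coordinate vanishes at some stage, so $|u|\le\|M\|\operatorname{var}_w(u)$. Hence, for a fixed $c<1$,
$$\Psi(u^n)\le\Psi(u)-\operatorname{var}_w(u)\le c\,\Psi(u).$$
The product of projections along $k$ consecutive complete words therefore has norm at most $Cc^k$. The projections for $M^T$ are $(M^{-1}\pi_iM)^T$, so they satisfy a bound of the same form.

Now cut an arbitrary word into successive shortest complete words and an incomplete remainder. Its variation for $M^T$ is at most $C|u|\sum_kc^k$. ∎

## 4. The momentum

### 4.1. Convexity and conservation laws

We first record some properties of Model J. Each $\Lambda$ equals $-\phi^{-1}(-\,\cdot\,)$, where $\phi(t)=\log\mathbb Ee^{t\tau}$. Hence $\Lambda$ is smooth on $\mathbb R$, with $\Lambda(0)=0$, $\Lambda'>0$, $\Lambda''>0$, and $\Lambda(s)/s\to\infty$ as $s\to\infty$. Since the $g_i$ are convex,
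$$H^y=\sum_i\Lambda^a_i(\theta_i)+\sum_i(1-y_i)\Lambda^s_i(g_i(\theta))$$
has positive definite Hessian for every $y\in\mathcal Y$. Also,
$$\partial_iH^y>0\quad\text{if }y_i=1. \tag{6}$$

The function $H$ is superlinear. Indeed, following a route from $i$ to the exit shows that $\max_kg_k(\theta)\ge-\theta_i/d-C$. So one of the arguments $\theta_k$, $g_k(\theta)$ is at least $\|\theta\|_\infty/d-C$, while every term of $H$ is at least $-C(1+|\theta|)$.

Finally,
$$R(\theta)=(\mathrm{Id}-P_\theta^T)\operatorname{diag}(\mu^\theta),\qquad \mu_i^\theta=(\Lambda^s_i)'(g_i(\theta)),\qquad (P_\theta)_{ij}=p_{ij}e^{\theta_j-\theta_i-g_i(\theta)}.$$
The matrix $P_\theta$ is substochastic and allows the same transitions and exits as $P$, so its spectral radius is less than one. By Lemma 6, $R(\theta)$ is dissipative, uniformly for $\theta$ in compact sets.

**Lemma 8.** *In both models $L_J$ is finite, nonnegative and $C^1$. We have $\theta=\nabla L_J(v)$ if and only if there is $y=y_J\in\mathcal Y$ with*
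$$v=\nabla H^y(\theta),\qquad H^y(\theta)=H_J(\theta). \tag{7}$$
*If moreover $v_J=0$, then $\gamma_J(\theta)\le0$, all $y_i\gamma_i(\theta)$ vanish, and $H_J(\theta)=H(\theta)$.*

*Proof.* The function $H_J$ is closed, superlinear and strictly convex on its domain, and $H_J(0)=0$. So its conjugate is finite, nonnegative and $C^1$. Condition (7) is the statement $v\in\partial H_J(\theta)$.

In Model B, $\gamma_J(\theta)\le0$ because $H_J(\theta)<\infty$. In Model J, if $j\in J$ and $\gamma_j(\theta)>0$, then $y_j=1$, and (6) gives $v_j>0$. So $v_J=0$ implies $\gamma_J(\theta)\le0$. The other assertions follow from (7). ∎

The vector $y$ in (7) is unique and continuous in $v$, because $R(\theta)$ is invertible. At an interior time where a path is differentiable, $\dot x_{J(x)}=0$. So every path has measurable functions $\theta(t),y(t)$ with
$$\dot x=\nabla H(\theta)+R(\theta)y,\qquad x_iy_i=\dot x_iy_i=\gamma_i(\theta)y_i=0. \tag{8}$$
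If $R(\theta)$ is $G$-dissipative, (4) and (8) give
$$|y|\le G|\nabla H(\theta)|. \tag{9}$$

**Lemma 9.** *Theorem 1(a) holds. Along a local minimizer, $\theta$, $y$ and $\dot x$ are essentially bounded.*

*Proof.* Let $\varphi$ be bounded, of mean zero, and supported where $|\dot x|\le k$. Change time by $dt'=(1+\epsilon\varphi)\,dt$. The action becomes
$$\int(1+\epsilon\varphi)\,L_{J(x)}\big(\dot x/(1+\epsilon\varphi)\big)\,dt.$$
Its derivative at $\epsilon=0$ is $-\int\varphi H(\theta)\,dt$, which must vanish. As $\varphi$ and $k$ are arbitrary, $H(\theta)$ is constant. Boundedness follows from superlinearity, (8) and (9).

Now suppose $x_i>0$ on $[s,t]$. Add $\epsilon\varphi e_i$ to $\dot x$, where $\varphi$ is bounded, of mean zero, and supported in $[s,t]$. For small $\epsilon$ this does not change $J(x)$. Hence $\int\varphi\theta_i\,dt=0$. ∎

### 4.2. The monotonicity law

Put $z_i=f(\theta_i)$. Let $M=R^T$ in Model B and $M=\mathrm{Id}-P$ in Model J. In Model J, $e^{g_i}=(1+(Pz)_i)/(1+z_i)$. So in both models
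$$\operatorname{sgn}\gamma_i(\theta)=\operatorname{sgn}(Mz)_i. \tag{10}$$
By Lemmas 6 and 7, some norm $\Phi$ satisfies (3) for $M$.

**Proposition 10.** *Along a local minimizer, for all $s<t$ in a set of full measure,*
$$|z(t)-z(s)|\le\Phi(Mz(t))-\Phi(Mz(s)).$$

Informally, $\theta_i$ can move only in the direction of the sign of $\gamma_i(\theta)$. We prove this by penalization, a standard route to maximum principles for constrained dynamics (see, e.g., [5]).

*Proof.* Denote the local minimizer by $\bar x$, with associated $\bar\theta$, $\bar y$ and energy $E$. Let $K'$ be the set of points within distance $1$ of $\{H\le E\}$.

*Step 1: truncation.* In Model J put $\hat H=H$ and $m=1$. In Model B, let $R$ be $G$-dissipative, choose $\rho>\max_{K'}|\nabla H|$, and put
$$\hat H(\theta)=\max_{|u|\le\rho}\,(\theta\cdot u-H^*(u)),\qquad m=G\rho,$$
where $H^*$ is the convex conjugate of $H$. Then $\hat H$ is convex and $C^1$, $\hat H\le H$, and $\hat H=H$ on $K'$.

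For $y\in[0,m]^d$ define
$$\hat H^y=\hat H+y\cdot\gamma,\qquad \hat L(y,v)=\sup_\theta\,(\theta\cdot v-\hat H^y(\theta)).$$
The function $\hat L$ is nonnegative, jointly convex and lower semicontinuous. It is superlinear in $v$, uniformly in $y$. If $y=y_J$, then $\hat L(y,v)\ge L_J(v)$. By (7) and (9), $\bar y\in[0,m]^d$ and $\int\hat L(\bar y,\dot{\bar x})=\mathcal I(\bar x)$.

For $x\in\mathbb R^d$ define the penalty
$$p(x,y)=\sum_i\big[(x_i^+)^2y_i+(x_i^-)^2(m-y_i)\big].$$

*Claim: if $x(0)\ge0$, $\int\hat L(y,\dot x)<\infty$ and $p(x,y)=0$ a.e., then $x\ge0$.*

In Model J, $x_i<0$ forces $y_i=1$. By (6), finiteness of $\hat L$ then forces $\dot x_i\ge0$. This proves the claim there.

In Model B, $u=\dot x-Ry$ satisfies $|u|\le\rho$. Let $(x',Y')$ solve the Skorokhod problem for $x(0)+\int_0^\cdot u$. Applying (1) to this input and its stopped versions shows that $x'$ and $Y'$ are Lipschitz in time. As in (9), $y'=\dot Y'$ satisfies $|y'|\le G\rho=m$. Since $y_i=0$ when $x_i>0$ and $y_i=m$ when $x_i<0$, we get $(x_i-x_i')(y_i-y_i')\le0$. Then (5) gives $x=x'\ge0$. The claim is proved.

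*Step 2: penalized minimizers.* Choose a closed uniform ball about $\bar x$ in which $\bar x$ is minimal. Consider absolutely continuous $\mathbb R^d$-valued $x$ in that ball with the same endpoints as $\bar x$, and measurable $y$ with values in $[0,m]^d$. Minimize
$$F_n(x,y)=\int_0^T\Big[\hat L(y,\dot x)+n\,p(x,y)+\|x-\bar x\|_2^2\Big]dt .$$
A bound on $\int\hat L$ makes the derivatives uniformly integrable. It therefore gives subsequences along which $x$ converges uniformly, $\dot x$ weakly in $L^1$, and $y$ weak-star in $L^\infty$. Under this convergence $\int\hat L$ is lower semicontinuous, and $\int p$ is continuous because $p$ is affine in $y$. So a minimizer $(x^n,y^n)$ exists, and
$$F_n(x^n,y^n)\le F_n(\bar x,\bar y)=\mathcal I(\bar x).$$

Pass to a subsequential limit $(x,y)$ as $n\to\infty$. Then $p(x,y)=0$ a.e. By the claim, $x$ is a path, and $y$ is supported in $J(x)$. Hence
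$$\mathcal I(\bar x)\le\mathcal I(x)\le\int\hat L(y,\dot x)\le\mathcal I(\bar x)-\int\|x-\bar x\|_2^2 .$$
Thus $x^n\to\bar x$ uniformly, and the ball constraint is inactive for large $n$.

*Step 3: Euler equations.* Put
$$a^n=n\nabla_xp(x^n,y^n),\qquad \beta^n_i=n\,x^n_i|x^n_i|,\qquad c^n(t)=\int_0^t\big[a^n+2(x^n-\bar x)\big].$$
Take convex combinations of $(x^n,y^n)$ with an arbitrary competitor, linearize the two smooth terms of $F_n$, and integrate by parts. This shows that $(y^n,\dot x^n)$ minimizes the convex functional
$$\int\big[\hat L(y,v)-c^n\cdot v+\beta^n\cdot y\big]\qquad\text{subject to}\qquad\int v=\bar x(T)-\bar x(0).$$

The optimal value stays finite under small changes of the right side of the constraint. In Model B, add a small constant to $\dot{\bar x}$. In Model J, use $y=0$ and constant $v$. So there is a Lagrange multiplier $\theta^n(0)$. Put $\theta^n=\theta^n(0)+c^n$.

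An unconstrained integral functional is minimized pointwise. Thus, at almost every time, $(y^n,\dot x^n)$ maximizes $\theta^n\cdot v-\hat L(y,v)-\beta^n\cdot y$. It follows that
$$\dot x^n=\nabla\hat H^{y^n}(\theta^n),\qquad y^n\text{ maximizes }y\cdot(\gamma(\theta^n)-\beta^n)\text{ over }[0,m]^d .$$
If $a^n_i>0$, then $x_i^n>0$ and $y_i^n>0$, so $\gamma_i(\theta^n)\ge\beta_i^n>0$. If $a^n_i<0$, then $x_i^n<0$ and $y_i^n<m$, so $\gamma_i(\theta^n)\le\beta_i^n<0$. Therefore
$$\dot\theta^n=a^n+2(x^n-\bar x),\qquad a_i^n\,\gamma_i(\theta^n)\ge0. \tag{11}$$

*Step 4: convergence of the momenta.* Let
$$\begin{aligned}D_n&=\hat L(y^n,\dot x^n)-\bar\theta\cdot\dot x^n+\hat H^{y^n}(\bar\theta)\\&=\hat H^{y^n}(\bar\theta)-\hat H^{y^n}(\theta^n)-\nabla\hat H^{y^n}(\theta^n)\cdot(\bar\theta-\theta^n).\end{aligned}$$
The functions $\hat H^y$ are convex everywhere and uniformly strongly convex on $K'$. Restricting them to the segment from $\bar\theta$ to $\theta^n$ gives $D_n\ge c\min(|\theta^n-\bar\theta|,1)^2$ with $c>0$.

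Since $\bar\theta$ is bounded, the weak convergence in Step 2 gives
$$\limsup_n\int D_n\le\mathcal I(\bar x)-\int\big[\bar\theta\cdot\dot{\bar x}-H^y(\bar\theta)\big]\le0 .$$
The last inequality uses $H^y\le H_{J(\bar x)}$. So $\theta^n\to\bar\theta$ almost everywhere along a subsequence.

*Step 5: the limit.* Put $z^n=f(\theta^n)$, and note that $0<f'(\theta^n_i)\le1+|z^n|$. By (5), (10) and (11), for some constants $\epsilon_n\to0$,
$$\tfrac d{dt}\Phi(Mz^n)\ge|\dot z^n|-\epsilon_n(1+|z^n|).$$
Let $s<t$ be times at which $\theta^n\to\bar\theta$, and put $w_n=\int_s^t|\dot z^n|$. Then
$$w_n\le\Phi(Mz^n(t))-\Phi(Mz^n(s))+\epsilon_nT\,(1+|z^n(s)|+w_n).$$
Absorb the last $w_n$ into the left side, use $w_n\ge|z^n(t)-z^n(s)|$, and let $n\to\infty$. ∎

## 5. Counting segments: proof of Theorem 1(b), (c)

Let $K=\mathbb R^d$ in Model B and $K=\{H\le E_0\}$ in Model J. Choose $G\ge1$ and $0<\ell_0\le\ell_1$ such that, for all $\theta\in K$ and $y\in\mathcal Y$,
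$$R(\theta)\text{ is }G\text{-dissipative},\qquad\|R(\theta)\|\le G,\qquad \nabla^2H^y(\theta)\succeq\ell_0\,\mathrm{Id},\qquad\|\nabla^2H^y(\theta)\|\le\ell_1 .$$
Put $\Gamma=\sqrt d\,\ell_1/\ell_0\ge1$.

The map $\theta\mapsto z$ is bi-Lipschitz on $K$. Let $\omega(t)$ be a suitable constant multiple of $\Phi(Mz(t))$. After increasing $G$, depending only on the model and $K$, Proposition 10 gives
$$|\theta(t)-\theta(s)|\le\omega(t)-\omega(s)\le G^2|\theta(t)-\theta(s)|\qquad(s<t). \tag{12}$$

In Model B it suffices that $R$ and $R^T$ are both $G$-dissipative with norm at most $G$. By Lemma 6, the explicit $G$ in Theorem 1(c) has this property. In Model B we may also take $\Gamma\le d\kappa$.

From now on, times are taken in a fixed subset of $(0,T)$ of full measure. On it, (8), (12) and the conservation laws hold, and every point is a Lebesgue point of $y$ and $\omega$. Total variation ($\operatorname{Var}$) and oscillation ($\operatorname{osc}$, the diameter of the range) refer to this set. By (8),
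$$\dot x(t)-\dot x(s)=R(\theta(t))\,(y(t)-y(s))+e,\qquad|e|\le\ell_1|\theta(t)-\theta(s)|. \tag{13}$$

We use the following *cutting principle*. If a function has variation at most $A\epsilon$ on an open interval, with $A$ a positive integer, then the interval can be cut into at most $A$ open intervals on which the oscillation is at most $\epsilon$. Indeed, cut where the cumulative variation crosses a multiple of $\epsilon$.

Call an open interval *short* if $\|R(\theta(t))-R(\theta(s))\|\le1/(2G)$ for all $s,t$ in it. In Model B, $(0,T)$ is short. In Model J, (12) gives $\operatorname{Var}\theta\le G^2\operatorname{diam}K$. So $(0,T)$ can be cut into a number of short intervals depending only on the model and $E_0$.

Put $\xi=(\ell_1\theta,\dot x,y)\in\mathbb R^{3d}$.

**Lemma 11.** *On a short interval, $\operatorname{Var}\xi\le10G^4\operatorname{osc}\xi$.*

*Proof.* Let $R_0$ be a value of $R(\theta(\cdot))$ on the interval, and let $\Psi$ satisfy (3) for $R_0$. Write $\Delta u=u(\cdot+h)-u$ for $h>0$. By complementarity, $\Delta x_i\,\Delta y_i\le0$. By (13) and shortness,
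$$|\Delta\dot x-R_0\Delta y|\le\frac{|\Delta y|}{2G}+\ell_1\Delta\omega .$$
Hence (5) gives
$$\tfrac d{dt}\Psi(\Delta x)\le-\tfrac12|\Delta y|+G\ell_1\Delta\omega .$$
Integrate from $s$ to $t$, divide by $h$, and let $h\downarrow0$. Since $h^{-1}\int_s^t\Delta y\to y(t)-y(s)$, and similarly for $\omega$, we obtain
$$|y(t)-y(s)|\le2\big[\Psi(\dot x(s))-\Psi(\dot x(t))\big]+2G\ell_1\big[\omega(t)-\omega(s)\big].$$
The right side telescopes over any partition. Together with (12), this gives
$$\operatorname{Var}y\le4G^3\operatorname{osc}\xi,\qquad \operatorname{Var}(\ell_1\theta)\le G^2\operatorname{osc}\xi .$$
Then (13) gives $\operatorname{Var}\dot x\le5G^4\operatorname{osc}\xi$. Add the three bounds. ∎

A *labelling* of an open interval $I$ is a partition $[d]=B\cup S\cup U$ such that, throughout $I$, $x_i>0$ for $i\in B$ and $y_i>0$ for $i\in S$. The stations in $U$ are undecided. Put
$$\nu(t)=|\dot x_U(t)|+|y_U(t)| .$$

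**Lemma 12.** *On a labelled interval, $\operatorname{osc}\xi\le24\,\Gamma G^3\inf\nu$.*

*Proof.* Fix $s,t$ in the interval, in either order. Write $\delta=\theta(t)-\theta(s)$ and $\nu=\nu(t)$.

Conservation of momentum gives $\delta_B=0$. By (8), $\gamma_S(\theta)$, $\dot x_S$ and $y_B$ vanish at both times. Thus the strongly convex function $H^{y_S(t)}$ takes the same value $E$ at $\theta(s)$ and $\theta(t)$. Its gradient at $\theta(t)$ is $\dot x(t)-R(\theta(t))y_U(t)$. Therefore
$$\tfrac{\ell_0}2\|\delta\|_2^2\le\big(\dot x_U(t)-R(\theta(t))y_U(t)\big)\cdot\delta\le G\nu\|\delta\|_\infty .$$
Since $\|\delta\|_2^2\ge|\delta|\,\|\delta\|_\infty/\sqrt d$, we get
$$\ell_1|\delta|\le2\Gamma G\nu .$$

Next let $\eta=y(t)-y(s)$, and let $W$ be the support of $y(s)$. Then $S\subset W\subset S\cup U$, so
$$|\eta_{W^c}|\le|y_U(t)|,\qquad \dot x_W(s)=0,\qquad|\dot x_W(t)|\le|\dot x_U(t)| .$$
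By (13), $|(R(\theta(t))\eta_W)_W|\le G\nu+\ell_1|\delta|\le3\Gamma G\nu$. Now (4) gives $|\eta|\le4\Gamma G^2\nu$. Applying (13) again gives $|\dot x(t)-\dot x(s)|\le6\Gamma G^3\nu$.

Hence $|\xi(t)-\xi(s)|\le12\Gamma G^3\nu(t)$ for all $s,t$. The lemma follows from the triangle inequality. ∎

Let $A=\lceil480\,d\,\Gamma G^7\rceil$. We prove, by induction on $\#U$, that a short labelled interval can be cut into at most $A^{\#U}$ intervals on which $\xi$ is constant.

Put $\nu_*=\inf\nu$. If $\nu_*=0$, then $\xi$ is constant by Lemma 12. This covers the case $U=\emptyset$.

If $\nu_*>0$, Lemmas 11 and 12 give $\operatorname{Var}\xi\le A\nu_*/(2d)$. Cut the interval into at most $A$ open intervals on which $\operatorname{osc}\xi\le\nu_*/(2d)$. Fix one of them, $I'$, and a time $t\in I'$.

Since $\dot x_iy_i=0$, at most $d$ of the numbers $\dot x_i(t),y_i(t)$ with $i\in U$ are nonzero. So one of them has modulus at least $\nu_*/d$, and it keeps its strict sign throughout $I'$.

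- If it is $y_i$, move $i$ from $U$ to $S$.
- If it is $\dot x_i$, then $x_i$ is nonnegative and strictly monotone on the open interval $I'$. Hence $x_i>0$ there. Move $i$ from $U$ to $B$.

In both cases $I'$ has a labelling with fewer undecided stations. This completes the induction.

Starting from $U=[d]$, each short interval carries at most $A^d$ segments. In Model B there is one short interval and $A\le500d^2\kappa G^7$. Theorem 1 is proved. ∎

## 6. The quasipotential

### Proof of Theorem 2

**(a)** By (7) with $\theta=0$ and $y=y^*$, waiting at the origin has zero cost and zero momentum.

Consider a path from $0$ to $r$ that does not return to $0$. Write
$$\dot x=\nabla H^y(0)+e=R(0)(y-y^*)+e .$$
By (7), $L_{J(x)}(\dot x)=\sup_\vartheta(\vartheta\cdot\dot x-H^y(\vartheta))$. Taking $\vartheta=\epsilon\operatorname{sgn}e$ with $0<\epsilon\le1$ gives
$$L_{J(x)}(\dot x)\ge\epsilon|e|-C\epsilon^2,$$
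where $C$ depends only on a bound for $\nabla^2H^y$ on $[-1,1]^d$.

We have $x_i(y_i-y_i^*)\le0$ for all $i$. Since $x\neq0$, some $y_i$ vanishes, so $|y-y^*|\ge\min_iy_i^*$. Apply (5) for $R(0)$ and fix a small $\epsilon$. Integration gives
$$\Psi(r)+\tfrac12T\min_iy_i^*\le(G/\epsilon)\,\mathcal I(x). \tag{14}$$
We may discard the part of a path before its last visit to $0$, and we may add an initial wait. So by (14), $V(r)$ is an infimum over paths of one fixed, large duration.

That infimum is attained. First, bounded action makes the derivatives uniformly integrable. In Model J this holds because the $L_J$ are superlinear. In Model B it follows from (8), (9) and $L_{J(x)}(\dot x)=\frac12\theta\cdot\Sigma\theta$. Second, $L_{J(x)}(v)$ is nonnegative, jointly lower semicontinuous and convex in $v$. So $\mathcal I$ is lower semicontinuous under uniform convergence of $x$ with weak $L^1$ convergence of $\dot x$ [12].

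An optimal path remains optimal when an initial wait is added, so its energy is $H(0)=0$. Theorem 1 then bounds its number of segments. The coordinate $\theta_i$ can jump only when $x_i=0$, so $\theta\cdot x$ is continuous and piecewise affine. Its derivative is $\theta\cdot\dot x=L_{J(x)}(\dot x)$. Hence $V(r)=\theta(T-)\cdot r$.

**(b)** The function $\sigma_J(v)=\inf_{t>0}tL_J(v/t)$ is finite, convex and positively homogeneous. It is therefore the support function of
$$\{\theta:\theta\cdot v\le L_J(v)\text{ for all }v\}=\{H_J\le0\}.$$
Define
$$V_{\mathbf J}(r)=\inf\sum_{k=1}^{N+1}\sigma_{J_k}(x^k-x^{k-1}),$$
where $x^0=0$, $x^{N+1}=r$, and each intermediate point $x^k\ge0$ vanishes on $J_k\cup J_{k+1}$.

On the $k$th segment $J(x)\supset J_k$, and $L_J$ decreases as $J$ grows. Hence $V\le V_{\mathbf J}$. By (a), equality holds for some $\mathbf J$: list the zero sets of the open segments of an optimal path, and pad with segments of length zero labelled $\emptyset$.

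For $\theta^k\in\{H_{J_k}\le0\}$, summation by parts gives
$$\sum_{k=1}^{N+1}\theta^k\cdot(x^k-x^{k-1})=\theta^{N+1}\cdot r+\sum_{k=1}^N(\theta^k-\theta^{k+1})\cdot x^k .$$
The sets $\{H_{J_k}\le0\}$ are compact and convex, so the minimax theorem lets us minimize over the $x^k$ first. The infimum of the last sum is $0$ if the coordinate inequalities defining $C_{\mathbf J}$ hold, and $-\infty$ otherwise. Thus $V_{\mathbf J}(r)=\max_{C_{\mathbf J}}\theta\cdot r$, which proves (2).

**(c)** In Model B, (2) involves only linear and quadratic inequalities. By the Tarski–Seidenberg theorem, $V$ is semialgebraic.

To compute $V$ one need not know $N$. Put
$$V_1(r)=\sigma_{J(r)}(r),\qquad V_{n+1}(r)=\inf_{r'\ge0}\big[V_n(r')+\sigma_{J(r)\cap J(r')}(r-r')\big].$$
Then $V_n$ is the infimum of the action over paths with at most $n$ segments. For rational data, quantifier elimination computes $V_n$ and decides whether $V_{n+1}\equiv V_n$. By (a), this happens for some $n\le N$. From then on the sequence is constant, so $V_n=V$. ∎

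### Proof of Theorem 3

The vector $(\mathrm{Id}-P)h^A$ is nonnegative, nonzero and supported in $A$. By (10), $\gamma(\theta^A(\alpha))$ is nonnegative and supported in $A$ for $\alpha>0$.

The function $\alpha\mapsto H(\theta^A(\alpha))$ vanishes at $0$, has derivative $-y^*\cdot R(0)^Th^A<0$ there, and tends to infinity. So $\alpha^*$ is well defined, and $H(\theta^A(\alpha^*))\le0$ for every $A$.

*Lower bound.* At a time when $x\ne0$, take $A=J(x)^c$ and $\vartheta=\theta^A(\alpha^*)$. Then $H_{J(x)}(\vartheta)=H(\vartheta)\le0$, and $\vartheta_i=\alpha^*$ on $A$. Hence, almost everywhere,
$$L_{J(x)}(\dot x)\ge\vartheta\cdot\dot x=\alpha^*\sum_i\dot x_i .$$
The resulting inequality is trivial where $x=0$. Integration gives $V(r)\ge\alpha^*|r|$.

*Upper bound.* Choose $A$ such that $\theta=\theta^A(\alpha^*)$ satisfies $H(\theta)=0$. There is $y\in\mathcal Y$ with $v=\nabla H^y(\theta)\ge0$ and $v\cdot y=0$:

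- In Model B, solve $y=(P^Ty-\nabla H(\theta))^+$.
- In Model J, solve $q_i=\min\{\mu_i^\theta,\ (\Lambda_i^a)'(\theta_i)+(P_\theta^Tq)_i\}$ and put $y_i=1-q_i/\mu_i^\theta$.

In both cases, iteration from zero is increasing and bounded, so it converges to a solution.

Now $H^y(\theta)\ge0=H^y(0)$. Strict convexity gives $\theta\cdot v>0$, so $v\ne0$. The path $t\mapsto tv$ on $[0,1]$ yields
$$V(v)\le L_{J(v)}(v)\le\theta\cdot v-H^y(\theta)\le\alpha^*|v| .$$
Since $V$ is positively homogeneous, the formula follows.

*Hardness.* Take $P=0$ and $b=-\mathbf 1$. Then
$$\frac2{\alpha^*}=\max_{A\ne\emptyset}\frac{\mathbf 1_A\cdot\Sigma\mathbf 1_A}{\#A}.$$
Given a graph on $[d]$, put $\Sigma_{ii}=d^3$, $\Sigma_{ij}=1$ on edges, and $\Sigma_{ij}=-d^2$ on non-edges. This matrix is strictly diagonally dominant, hence positive definite. The ratio equals $d^3+\#A-1$ when $A$ is a clique, and is less than $d^3$ otherwise. So $\alpha^*$ determines the clique number. ∎

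### Proof of Corollary 4

By homogeneity, $V$ has the same infimum over $\{\theta\cdot r>1\}$ as over $\{\theta\cdot r\ge1\}$. The large deviation principle therefore gives
$$n^{-1}\log\mathbb P(\theta\cdot Z_\infty\ge n)\to-\inf\{V(r):\theta\cdot r\ge1\}.$$
Taking $\theta=\mathbf 1$ gives the second assertion.

The moment generating function is finite if this infimum exceeds $1$, and infinite if it is less than $1$. So the closure of its domain is $\{\theta:\theta\cdot r\le V(r)\text{ for all }r\ge0\}$. By (2) and the separation theorem, this set is $\bigcap_{\mathbf J}(C_{\mathbf J}-\mathbb R^d_+)$. ∎

## 7. Examples: proof of Theorem 5

### (a) Queues that fill and empty repeatedly

Consider a single stable queue. Let $s>0$ solve $\Lambda^a(s)+\Lambda^s(-s)=0$. Put
$$q=(\Lambda^s)'(-s),\qquad v=(\Lambda^a)'(s)-q>0 .$$
These are its output rate and growth rate during an optimal build-up.

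The difference $q-\lambda$ can have either sign. Let $c_a^2,c_s^2$ be the squared coefficients of variation of the interarrival and service times, and take $\lambda=1$, $\mu=1+\epsilon$. Since $(\Lambda^a)''(0)=c_a^2$ and $(\Lambda^s)''(0)=\mu c_s^2$, Taylor expansion gives
$$s=\frac{2\epsilon}{c_a^2+c_s^2}+o(\epsilon),\qquad q-\lambda=\epsilon\,\frac{c_a^2-c_s^2}{c_a^2+c_s^2}+o(\epsilon).$$
Choose one law exponential and the other a mixture of two distinct exponentials. Either sign is then available. Rescaling time makes $q-\lambda$ any prescribed nonzero number.

Take $2k$ such queues, called *feeders*, with parameters $s_i,q_i,v_i$ chosen so that $q_i-\lambda_i=(-1)^{i+1}m$. Each feeder routes its output uniformly to $m$ further stations, called *sinks*, from which customers leave. Sink $j$ has Poisson external arrivals and exponential service, with
$$\mu_j=\lambda_j+\frac1m\sum_{i\le2k}\lambda_i+c_j,$$
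where the $c_j\in(\frac12,1)$ are distinct. This network is stable and satisfies the hypotheses of [18, 19]. The target is $r_i=(2k-i+1)v_i$ at the feeders and $r_j=0$ at the sinks.

Along any path put $\vartheta_i=s_i\mathbf 1\{x_i>0\}$ at the feeders and $\vartheta_j=0$ at the sinks. Then $\gamma_{J(x)}(\vartheta)=0$ and $H_{J(x)}(\vartheta)=0$. So every path from $0$ to $r$ costs at least $\sum_is_ir_i$, with equality exactly when its momentum is $\vartheta$ almost everywhere. By Lemma 8, equality means the following:

- A nonempty feeder grows at rate $v_i$ and has output rate $q_i$.
- An empty feeder has output rate $\lambda_i$.
- Each sink is the one-dimensional reflection of its input, with service rate $\mu_j$.

Up to an initial wait, exactly one path to $r$ has these properties. It has $T=2k$, and feeder $i$ starts to grow at time $i-1$.

The excess input rate at each sink alternates between $1$ and $0$ on successive unit intervals. So sink $j$ grows at rate $1-c_j$ for one unit of time. It then drains at rate $c_j$ and empties after time $(1-c_j)/c_j<1$. This happens $k$ times. The emptying times of different sinks are distinct, so the path has $2k+km$ segments.

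The three consequences follow by taking $(k,m)=(1,1)$, $(k,m)=(2,1)$, and $m=2k$. ∎

### (b) No bound in terms of the reflection matrix alone

Let $b=-\mathbf 1\in\mathbb R^4$. Let $R$ be the identity except for $R_{34}=R_{43}=-\frac12$. Put
$$\zeta=(1,-1,1,-1),\qquad \Sigma_\epsilon=\zeta\zeta^T+\epsilon\,\mathrm{Id},\qquad 0<\epsilon\le1 .$$
These models are stable. Fix $n$.

*Choice of target.* Drive the Skorokhod problem by $\zeta W(t)$, where $W(0)=0$ and $W$ zigzags linearly between $-1$ and $1$. Once both values have been visited, $Z_1+Z_2=2$.

Each visit to $-1$ forces $Y_3\ge1+Y_4/2$, and each visit to $1$ forces $Y_4\ge1+Y_3/2$. So $Z_3+Z_4=(Y_3+Y_4)/2$ has lower limit at least $2$ as the number of turns grows. After enough turns, the endpoint $r$ satisfies
$$r_3+r_4>1,\qquad r_3+r_4>2^n(r_1+r_2-r_3-r_4). \tag{15}$$

Run the zigzag quickly and add the drift $bt$. By (1), the new endpoint still satisfies (15). Fix this $r$. Since $\zeta\cdot\Sigma_\epsilon^{-1}\zeta\le1$, we have $V(r)\le\frac12\int\dot W^2$ for every $\epsilon$.

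*Lower bound on the number of segments.* Let $x$ be optimal for $\Sigma_\epsilon$, started from its last visit to the origin. By (14), its duration $T$ is bounded uniformly in $\epsilon$. It satisfies
$$\dot x=b+(\zeta\cdot\theta)\zeta+\epsilon\theta+Ry,\qquad \tfrac\epsilon2\int\|\theta\|_2^2\le V(r).$$
So $\eta(t)=\int_0^t|\epsilon\theta|$ satisfies $\eta(T)=O(\sqrt\epsilon)$. Put
$$D_1=x_1-x_3+\eta,\quad D_2=x_2-x_4+\eta,\quad D=D_1+D_2,\quad F=x_3+x_4-\eta .$$
Then
$$\dot D_1\ge-y_3+\tfrac12y_4,\qquad\dot D_2\ge-y_4+\tfrac12y_3,\qquad\dot F\le\tfrac12(y_3+y_4).$$
If $D_1<0$, then $x_3>0$, so $y_3=0$ and $\dot D_1\ge0$. Hence $D_1\ge0$ at all times. Likewise $D_2\ge0$.

Suppose $y_4=0$ on $(s,t)$, and put $w=\frac12\int_s^ty_3$. Then $D(t)\ge D_2(t)\ge w$. Consequently
$$D(s)\le D(t)+w\le2D(t),\qquad F(t)-F(s)\le w\le D(t). \tag{16}$$
By symmetry, the same bounds $D(s)\le 2D(t)$ and $F(t)-F(s)\le D(t)$ hold if $y_3=0$ on $(s,t)$.

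Let $t_0$ be the last time at which $x_3+x_4=0$, so that $F(t_0)\le0$. On each open segment after $t_0$, one of $x_3,x_4$ is positive throughout, and (16) applies. If there are at most $n$ segments, summing backwards from $T$ gives $F(T)\le2^nD(T)$. For small $\epsilon$ this contradicts (15). ∎

### (c) The Lipschitz assumption is needed

This is the classical spiral construction (cf. [3]). Let $d=3$, $b=-\mathbf 1$, and $Re_i=e_i+\beta e_{i+1}$, with indices modulo $3$. Then $\bar Q$ has spectral radius $\beta$.

Start at $e_3$ and push with $y=e_1$. The velocity is $(0,\beta-1,-1)$, and the path reaches $(\beta-1)e_2$ at time $1$. Repeat cyclically. Each segment is shorter than the previous one by the factor $\beta-1\in(0,1)$.

The path reaches the origin at time $1/(2-\beta)$ after infinitely many segments. Its action is zero, so it is a minimizer. ∎
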